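\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\ix}{\mathscr X}
\newcommand{\iy}{\mathscr Y}
\newcommand{\iz}{\mathscr Z}
\newcommand{\iw}{\mathscr W}
\newcommand{\R}{\mathscr R}
\newcommand{\cs}{\mathscr S}
\newcommand{\ce}{\mathscr E}
\newcommand{\cf}{\mathscr F}
\newcommand{\co}{\mathscr O}
\newcommand{\N}{\mathbf N}
\newcommand{\opsi}{\widetilde\psi}
\newcommand{\oaug}{\widetilde\epsilon}
\newcommand{\oCh}{\widetilde{\mathrm{Ch}}}
\DeclareMathOperator{\eu}{eu}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\Td}{Td}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\res}{res}

\newtheorem*{result}{Main Results}
\newtheorem*{conseq}{Corollary}
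\newtheorem*{quest}{Question}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{crl}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Power Operations in Inertial K-theory for Arbitrary Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Edidin, Jarvis and Kimura proved that the rational inertial K-theory of a strongly Gorenstein inertial pair on $[X/G]$ is an augmented $\lambda$-ring if $G$ is diagonalizable. We treat an arbitrary linear algebraic group $G$. Let $\nu$ be the least common multiple of the indices of the centers of the stabilizers. We show that their $n$th Adams operation is rationally multiplicative whenever $n$ is prime to $\nu$, so their theorem holds for all stacks with Abelian stabilizers. By correcting the remaining operations we make the rational virtual K-theory of every smooth Deligne-Mumford quotient stack into an augmented $\lambda$-ring compatible with the inertial Chern classes. A twist of this structure is defined over $\Z[1/\nu]$, modulo torsion.

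For the orbifold product the corresponding statement is false. We construct a strongly Gorenstein projective orbifold whose orbifold K-theory has no $\lambda$-ring structure extending the classical one on the untwisted sector.
\end{abstract}

\maketitle

\section{Introduction}

The orbifold product of Chen and Ruan \cite{CR} has a counterpart on the Grothendieck group $K(I\ix)$ of the inertia stack of a smooth Deligne-Mumford stack $\ix=[X/G]$ \cite{JKK}. So does the virtual product of \cite{GLSUX}. Both are examples of the \emph{inertial products} which Edidin, Jarvis and Kimura attach to \emph{inertial pairs} $(\R,\cs)$ \cite{EJKa}.

In \cite{EJK} the same authors define Adams operations $\opsi^n$, an augmentation $\oaug$ and a dual on $K(I\ix)$ for every strongly Gorenstein inertial pair. When $G$ is diagonalizable, they prove that these maps respect the inertial product. Thus $K(I\ix)_\Q$ becomes an augmented $\lambda$-ring which contains $K(\ix)_\Q$ as a $\lambda$-subring and is compatible with the inertial Chern classes \cite[Theorems 5.15 and 6.3, Corollary 5.17]{EJK}. They note that it is enough for all stabilizers to be central in $G$. For general $G$ they obtain a $\lambda$-ring only after completing at the augmentation ideal, and they show that $\opsi^2$ is not multiplicative for $BS_3$. Kimura and Sweet \cite{KS} later worked out the virtual $\lambda$-ring of $\PP(1,n)$.

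This leaves two problems for general $G$. The first is to decide which of the operations $\opsi^n$ are multiplicative. The second is to decide whether the others can be replaced, so that the uncompleted ring is always a $\lambda$-ring. The answers involve the stabilizers $\Gamma_x$ and their centers, through the integer
\[
\nu=\lcm_x\,[\Gamma_x:Z(\Gamma_x)].
\]

\begin{result}
Let $\ix=[X/G]$ be a smooth Deligne-Mumford stack with finite stabilizer, where $G$ is any linear algebraic group.
\begin{enumerate}
\item[(a)] For every strongly Gorenstein inertial pair and every $n\ge1$ prime to $\nu$, the operation $\opsi^n$ is a ring endomorphism of $K(I\ix)[1/n]$. The inertial dual is always a ring involution of $K(I\ix)$ (Theorem~\ref{thm:prime}). For the classifying stack of any finite group, no other $\opsi^n$ is multiplicative (Proposition~\ref{prop:BG}).

\item[(b)] With the virtual product, $K(I\ix)_\Q$ is always an augmented $\lambda$-ring, compatible with the inertial Chern classes and the inertial dual. It contains $K(\ix)_\Q$ as a $\lambda$-subring, and its $n$th Adams operation is $\opsi^n$ for all $n$ prime to $\nu$ (Theorem~\ref{thm:main} and Corollary~\ref{crl:main}, which cover a larger class of inertial pairs).

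\item[(c)] With the virtual product, $K(I\ix)[1/\nu]/\mathrm{torsion}$ is a $\lambda$-ring. Its Adams operations are those of \textup{(b)}, twisted by power maps of $I\ix$ (Theorem~\ref{thm:integral}). Denominators cannot be avoided in general, since $K(IBS_7)$ has no $\lambda$-ring structure at all (Proposition~\ref{prop:S7}).

\item[(d)] For the orbifold product, \textup{(b)} fails for every choice of operations. There is a strongly Gorenstein projective orbifold for which no $\CC$-algebra endomorphism of $K(I\ix)_\CC$ extends the operation $\psi^2$ of $K(\ix)$ (Theorem~\ref{thm:counter}). The same happens for a Gorenstein orbifold with $G=\Z/2$ (Proposition~\ref{prop:Gor}).
\end{enumerate}
\end{result}

By (d), the theorem of \cite{EJK} becomes false if the hypothesis on $G$ is simply deleted, or if ``strongly Gorenstein'' is weakened to ``Gorenstein,'' even when one is free to change the operations on the twisted sectors. On the other hand, the case $\nu=1$ of our theorems gives the following.

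\begin{conseq}
Suppose that the stabilizers of $\ix$ are Abelian.
\begin{enumerate}
\item[(a)] For every strongly Gorenstein inertial pair, the operations of \cite{EJK} make $K(I\ix)_\Q$ into an augmented $\lambda$-ring.
\item[(b)] The virtual K-theory ring modulo torsion has a $\lambda$-ring structure over $\Z$ extending the classical one on the untwisted sector.
\end{enumerate}
\end{conseq}

The proofs rest on an Adams-Riemann-Roch formula for finite unramified morphisms. It holds without completion after multiplying by an explicit idempotent $\delta_n$. On the complementary summand we compose $\opsi^n$ with a retraction of the inertial ring onto a subring of central sectors.

Several of the tools come from earlier work. The description of $\psi^p$ by cyclic tensor powers is due to Atiyah \cite{At}. Its use for Riemann-Roch theorems is due to Nori \cite{No} and was developed by K\"ock \cite{Ko2} and Pappas \cite{Pa}. K\"ock \cite{Ko1} proved the completed equivariant Adams-Riemann-Roch theorem and studied when Adams operations commute with induction. Our idempotents give a coarse form of the decompositions of equivariant K-theory in \cite{VV,EG}. For classifying stacks and exponents prime to the group order, Lemma~\ref{lm:power} is a theorem of Schauenburg \cite{Sch}.

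We do not classify the orbifolds whose orbifold K-theory is a $\lambda$-ring, and we leave the following open.

\begin{quest}
Does the $\lambda$-ring structure in \textup{(c)} lift to $K(I\ix)[1/\nu]$, torsion included?
\end{quest}

\subsection{Outline of the paper}
Section~\ref{sec:back} collects the facts we need about inertial pairs and Bott classes. Section~\ref{sec:ARR} constructs the idempotents and proves the Riemann-Roch formula. The rational $\lambda$-ring structures are obtained in Section~\ref{sec:ops} and the integral one in Section~\ref{sec:int}. Section~\ref{sec:ex} contains the examples and counterexamples.

\section{Background material}\label{sec:back}

\subsection{Notation}
We keep the conventions of \cite[\S2]{EJK}. Thus $\ix=[X/G]$ is a smooth Deligne-Mumford stack of finite type over $\CC$, with finite inertia and the resolution property. Points are $\CC$-points, and finite morphisms are representable. If $\iz$ is finite over $\ix$, then $\iz$ again has finite inertia and the resolution property. Its Grothendieck groups $K(\iz)$ of vector bundles and $G_0(\iz)$ of coherent sheaves are $K(\ix)$-modules, and they agree when $\iz$ is smooth.

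We write $\eu(E)=\lambda_{-1}(E^*)$ for a vector bundle $E$. For an Abelian group $A$ we put $A[1/n]=A\otimes\Z[1/n]$, and we read this as $A_\Q$ when $n=0$. Let $\ell=\lcm_x|\Gamma_x|$. It is a multiple of $\nu$.

The $k$th inertia stack is $I^k\ix=[I^k_GX/G]$, where
\[
I^k_GX=\{(g_1,\dots,g_k,x)\mid g_i\in\Gamma_x\}\subset G^k\times X .
\]
It is smooth, and the projection $q_k\colon I^k\ix\to\ix$ is finite and unramified. Hence so are the evaluation maps $e_i\colon I^k\ix\to I\ix$, the multiplication $\mu\colon I^2\ix\to I\ix$, and the \emph{power maps}
\[
\pi_k\colon I\ix\to I\ix,\qquad (g,x)\mapsto(g^k,x).
\]

\'Etale locally on its target, a finite unramified morphism $f\colon\iy\to\iz$ of smooth stacks is a disjoint union of regular closed embeddings. Its normal bundle is $N_f=f^*T_\iz/T_\iy$. Let $j\colon\iz'\to\iz$ be a morphism from a smooth stack, and let $f'$ and $j'$ be the projections of $\iy'=\iy\times_\iz\iz'$ to $\iz'$ and $\iy$. If $\iy'$ is smooth, the \emph{excess bundle} is $\cf=j'^*N_f/N_{f'}$, and for a vector bundle $F$ on $\iy$ there are canonical isomorphisms
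\begin{equation}\label{eq:tor}
L_ij^*(f_*F)\cong f'_*(j'^*F\otimes\Lambda^i\cf^*).
\end{equation}
For closed embeddings of schemes this is the Koszul computation of \cite[\S3]{Th}. The isomorphisms are canonical, so they glue in the \'etale topology. They give the excess formula
\begin{equation}\label{eq:excess}
j^*f_*\alpha=f'_*\bigl(j'^*\alpha\cdot\eu(\cf)\bigr).
\end{equation}
If only an open and closed part of $\iy'$ is smooth, then \eqref{eq:tor} describes the corresponding summand of $L_ij^*(f_*F)$.

\subsection{Inertial pairs}
An inertial pair consists of a vector bundle $\R$ on $I^2\ix$ and a nonnegative class $\cs\in K(I\ix)_\Q$. We need only the following properties \cite[\S2.2]{EJK}. The product
\[
\alpha\star\beta=\mu_*\bigl(e_1^*\alpha\cdot e_2^*\beta\cdot\eu(\R)\bigr)
\]
makes $K(I\ix)$ into a commutative $K(\ix)$-algebra, with $K(\ix)$ embedded as the untwisted sector. The class $\cs$ vanishes on the untwisted sector and satisfies
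\begin{equation}\label{eq:pair}
\R+N_\mu+\mu^*\cs=e_1^*\cs+e_2^*\cs .
\end{equation}
The inertial Chern character $\oCh(\alpha)=\Ch(\alpha)\Td(-\cs)$ is a ring homomorphism to the inertial Chow ring.

The rank of $\cs$ is the \emph{age}. The pair is \emph{Gorenstein} if all ages are integers, and \emph{strongly Gorenstein} if $\cs$ is a vector bundle. In the latter case we read \eqref{eq:pair} in $K(I^2\ix)$, as \cite{EJK} does. If it is only known rationally, our statements with rational coefficients are unaffected.

For the \emph{orbifold pair}, $\cs$ at $(g,x)$ is $\sum_{0\le a<1}aT_a$, where $T_a\subset T_\ix$ is the eigenbundle on which $g$ acts by $e^{2\pi ia}$. The \emph{virtual pair} is
\begin{equation}\label{eq:virt}
\cs=\N:=N_{q_1},\qquad \R=e_1^*\N+e_2^*\N-N_{q_2}.
\end{equation}
It is always strongly Gorenstein.

\subsection{Adams operations and Bott classes}
It is useful to allow all indices $n\in\Z$. The Adams operation $\psi^n$ and the multiplicative Bott class $\theta^n$ are determined, through the splitting principle, by
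\[
\psi^n(L)=L^n,\qquad \theta^n(L)=\frac{1-L^n}{1-L}\in\Z[L,L^{-1}]
\]
for line bundles $L$. So $\psi^0$ is the rank and $\psi^{-1}$ is the dual. For a vector bundle $E$ we have
\begin{equation}\label{eq:bott}
\theta^{mn}(E)=\theta^m(E)\,\psi^m(\theta^n(E)),\qquad
\psi^n(\eu(E))=\theta^n(E^*)\eu(E).
\end{equation}

For a strongly Gorenstein pair put $\opsi^n(\alpha)=\psi^n(\alpha)\cdot\theta^n(\cs^*)$. For $n\geq1$ these are the inertial Adams operations of \cite{EJK}. Since $\theta^0(L)=0$ and $\theta^{-1}(L)=-L^{-1}$, the map $\opsi^0$ is the inertial augmentation $\oaug$, and $\opsi^{-1}$ is the inertial dual. By \eqref{eq:bott},
\begin{equation}\label{eq:comp}
\opsi^m\opsi^n=\opsi^{mn},\qquad \opsi^n(a\alpha)=\psi^n(a)\,\opsi^n(\alpha)
\qquad(m,n\in\Z,\ a\in K(\ix)).
\end{equation}

Suppose that a commutative $\Q$-algebra has ring endomorphisms $\Psi^n$, for $n\ge0$, with $\Psi^1=\mathrm{id}$ and $\Psi^m\Psi^n=\Psi^{mn}$. Then
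\begin{equation}\label{eq:lambda}
\lambda_t=\exp\Bigl(\sum_{n\ge1}(-1)^{n-1}\Psi^n\frac{t^n}{n}\Bigr)
\end{equation}
is a $\lambda$-ring structure \cite[Theorem 3.4]{EJK}, and $\Psi^0\lambda_t(\alpha)=\lambda_t(\Psi^0\alpha)=(1+t)^{\Psi^0\alpha}$. In other words, it is an augmented $\lambda$-algebra over $\Q$ with augmentation $\Psi^0$. Its $\gamma$-operations are given by $\gamma_t=\lambda_{t/(1-t)}$.

\section{Idempotents and the Adams-Riemann-Roch theorem}\label{sec:ARR}

Let $\iz$ be finite over $\ix$. The \emph{character} of $a\in K(\iz)$ assigns to a point $z$ and an element $h\in\Aut(z)$ the trace $a(h)$ of $h$ on the fiber of $a$ at $z$. Note that $(\psi^na)(h)=a(h^n)$. We begin with a standard nilpotence statement.

\begin{lm}\label{lm:nil}
A class $a\in K(\iz)$ with zero character acts nilpotently on $G_0(\iz)$.
\end{lm}

\begin{proof}
Write $a=[E]-[F]$. At each point the fibers of $E$ and $F$ are isomorphic representations. Let $\iw\subset\iz$ be an integral closed substack. By \cite{KM} it has a dense open substack $\mathscr U$ with affine coarse space. In characteristic zero, taking global sections on $\mathscr U$ is exact. So an isomorphism $E\to F$ over the residual gerbe of a point of $\mathscr U$ extends to a map over $\mathscr U$, and this map is an isomorphism on a dense open substack.

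By the localization sequence, $a\cdot G_0(\iw)$ consists of classes supported in dimension less than $\dim\iw$. Hence $a$ lowers the filtration of $G_0(\iz)$ by dimension of support.
\end{proof}

\begin{lm}\label{lm:idem}
For each $m\ge1$ there is a unique idempotent $\delta(m)\in K(\ix)[1/m]$ whose character is $1$ on elements of order prime to $m$ and $0$ on all others.
\end{lm}

\begin{proof}
The difference $w$ of two idempotents satisfies $w^3=w$. By Lemma~\ref{lm:nil}, an idempotent is therefore determined by its character.

For existence it suffices to treat a prime $m=p$. Write $\ell=p^ks$ with $p\nmid s$. Let $V$ be the bundle on $\ix$ given by a faithful representation of $G$, and put $b=p^{-k\rk V}\psi^s(\theta^{p^k}(V))$. If $h$ has eigenvalues $\zeta_i$ on $V$, then
\[
b(h)=\prod_i\Bigl(p^{-k}\sum_{j=0}^{p^k-1}\zeta_i^{sj}\Bigr).
\]
Each $\zeta_i^s$ is a $p^k$th root of unity, so $b(h)$ is $1$ if $h^s=1$ and $0$ otherwise. Thus $b^2-b$ is nilpotent, and $b$ is congruent to an idempotent modulo nilpotents.
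\end{proof}

Given an integer $d\ge1$, we set
\[
\delta_n=\delta(\gcd(n,d))\qquad(n\in\Z).
\]
In particular $\delta_n=1$ if $n$ is prime to $d$. We have
\begin{equation}\label{eq:delta}
\delta_m\,\psi^m(\delta_n)=\delta_m\delta_n=\delta_{mn}.
\end{equation}
Indeed, these are idempotents with the same character: if $\delta_m(h)=1$, then a prime factor of $d$ divides the order of $h$ if and only if it divides the order of $h^m$.

\begin{lm}\label{lm:line}
Let $\iz$ be finite over $\ix$, let $p$ be a prime, and let $L$ be a line bundle on $\iz$ with $L^p$ trivial. If $\delta\in K(\ix)[1/p]$ is an idempotent and $\delta\cdot(1-L)$ has zero character, then $\delta\cdot(1-L)$ annihilates $G_0(\iz)[1/p]$.
\end{lm}

\begin{proof}
We have $(1-L)(1+L+\dots+L^{p-1})=0$, and the second factor is congruent to $p$ modulo $1-L$. So after inverting $p$, the class $\delta\cdot(1-L)$ is a multiple of its own square. It acts nilpotently by Lemma~\ref{lm:nil}, and hence acts as zero.
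\end{proof}

\begin{thm}\label{thm:ARR}
Let $f\colon\iy\to\iz$ be a finite unramified morphism of smooth stacks finite over $\ix$. Suppose that, for each point $z$, every prime dividing the order of the permutation group induced by $\Aut(z)$ on the fiber $f^{-1}(z)$ divides $d$. Then for all $n\in\Z$ and $\alpha\in K(\iy)$,
\begin{equation}\label{eq:ARR}
\delta_n\,\psi^n(f_*\alpha)=\delta_n\,f_*\bigl(\theta^n(N_f^*)\,\psi^n(\alpha)\bigr)
\quad\text{in }K(\iz)[1/n].
\end{equation}
\end{thm}

\begin{proof}
Put $\psi_f^n=\theta^n(N_f^*)\psi^n$, so that $\psi^m_f\psi_f^n=\psi_f^{mn}$. If \eqref{eq:ARR} holds for nonzero $m$ and $n$, then by \eqref{eq:delta}
\[
\delta_{mn}\psi^{mn}f_*\alpha=\delta_m\psi^m(\delta_n\psi^nf_*\alpha)
=\delta_{mn}\psi^m(f_*\psi_f^n\alpha)=\delta_{mn}f_*\psi_f^{mn}\alpha .
\]
So we may assume that $n$ is $-1$, $0$ or a prime. We may also assume that $\iy$ and $\iz$ are connected and that $\alpha=[F]$ for a vector bundle $F$. Let $c=\rk N_f$.

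\smallskip
\emph{The case $n=-1$.} The sheaf $\mathscr Ext^i(f_*F,\co_\iz)$ vanishes for $i\neq c$, and for $i=c$ it is canonically $f_*(F^*\otimes\det N_f)$. This is the fundamental local isomorphism \cite[III.7]{Ha}, glued in the \'etale topology. Since $\theta^{-1}(N_f^*)=(-1)^c\det N_f$, the formula follows.

\smallskip
\emph{The case $n=0$.} If $c>0$, both sides vanish. Otherwise $f$ is \'etale of some degree $k$, and we must show that $\delta_0w=0$ for $w=[f_*\co_\iy]-k$. An element of order prime to $d$ acts trivially on the fiber of $f$. So $\delta_0w$ has zero character and is nilpotent. But $w$ is pulled back from the representation ring $R(S_k)_\Q$, which is a product of fields. Hence $\delta_0w$ is a multiple of its own square, and is zero.

\smallskip
\emph{The case of a prime $n=p$.} Let $C=\Z/p$, let $\omega$ be a nontrivial character of $C$, and let $H$ be the reduced regular representation. For a coherent sheaf $\mathscr M$ with a linear action of $C$ put
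\[
t(\mathscr M)=[\mathscr M^C]-[(\mathscr M\otimes\omega)^C].
\]
This is additive in exact sequences and vanishes on induced sheaves. We extend it to bounded complexes by alternating sums. For vector bundles $F$ and $E$, with $C$ permuting the factors of $F^{\otimes p}$, we have
\begin{equation}\label{eq:atiyah}
\sum_i(-1)^i\,t\bigl(F^{\otimes p}\otimes\Lambda^i(E\otimes H)\bigr)=\psi^p(F)\,\theta^p(E).
\end{equation}
It suffices to check this in the representation ring of a product of two general linear groups. The action of $C$ extends to $S_p$, so $t$ computes the trace of a generator of $C$. On diagonal matrices $(a_i)$ and $(b_j)$ the left side is therefore $\sum_ia_i^p\cdot\prod_j\prod_{\zeta^p=1,\,\zeta\ne1}(1-\zeta b_j)$, as required.

For $E=0$ this is Atiyah's formula. It extends to a bounded complex $P$ of vector bundles as $t(P^{\otimes p})=\psi^p[P]$. Indeed, the mixed terms of $P^{\otimes p}$ are induced, and with the Koszul sign rule $P_i^{\otimes p}$ contributes $(-1)^i\psi^p(P_i)$.

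Take for $P$ a finite locally free resolution of $f_*F$. Then
\[
\psi^p(f_*\alpha)=\sum_i(-1)^i\,t(\mathscr H_i),\qquad \mathscr H_i=H_i(P^{\otimes p}).
\]
By functoriality of Tor, each $\mathscr H_i$ is a $C$-equivariant module over $(f_*\co_\iy)^{\otimes p}$. It is thus the pushforward of a $C$-equivariant coherent sheaf on the $p$-fold fiber product of $\iy$ over $\iz$. Since $f$ is finite and unramified, the diagonal is open and closed in this fiber product, which we write as $\iy\sqcup\iw$.

Apply \eqref{eq:tor} to $f^{\times p}$ and the diagonal $\iz\to\iz^p$. On the part $\iy$ the excess bundle is $N_f\otimes H$, so the corresponding summand of $\mathscr H_i$ is $f_*(F^{\otimes p}\otimes\Lambda^i(N_f^*\otimes H))$. This identification is canonical and hence $C$-equivariant. By \eqref{eq:atiyah} these summands contribute $f_*\psi^p_f\alpha$.

The group $C$ acts freely on $\iw$ over $\iz$. The quotient $\overline\iw$ has a finite map $\bar f$ to $\iz$, and $\iw\to\overline\iw$ is a $C$-torsor. Let $L$ be the line bundle on $\overline\iw$ associated to $\omega$. Equivariant sheaves on $\iw$ descend, so
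\[
\psi^p(f_*\alpha)-f_*\psi_f^p\alpha=\bar f_*\bigl((1-L)\beta\bigr)
\quad\text{for some }\beta\in G_0(\overline\iw).
\]
An automorphism of a point of $\overline\iw$ over $z$ is an element $h\in\Aut(z)$ carrying a certain nonconstant $p$-tuple in $f^{-1}(z)$ to one of its cyclic rotations. If $h$ acts nontrivially on $L$, this rotation is nontrivial. Then $p$ divides the order of the permutation of $f^{-1}(z)$ induced by $h$. So $p$ divides both $d$ and the order of $h$, and $\delta_p(h)=0$. Thus $\delta_p\cdot(1-L)$ has zero character, and Lemma~\ref{lm:line} completes the proof.
\end{proof}

\section{Inertial power operations for arbitrary groups}\label{sec:ops}

Throughout this section $(\R,\cs)$ is a strongly Gorenstein inertial pair, and the idempotents $\delta_n$ are formed with a positive multiple $d$ of $\nu$.

Let $I'\ix\subset I\ix$ be the open and closed substack of pairs $(g,x)$ such that the order of $g$ is prime to $d$. Such a $g$ has trivial image in $\Gamma_x/Z(\Gamma_x)$, so these elements form a central Hall subgroup $A_x\subset\Gamma_x$. In particular $K(I'\ix)$ is a subring of $K(I\ix)$. It contains $K(\ix)$ and is stable under every $\opsi^n$.

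\subsection{Multiplicativity of the inertial Adams operations}

\begin{thm}\label{thm:prime}
If $n\in\Z$ is prime to $\nu$, then $\opsi^n$ is a ring endomorphism of $(K(I\ix)[1/n],\star)$. In particular:
\begin{enumerate}
\item[(a)] The inertial dual is a ring involution of $K(I\ix)$ which commutes with $\oaug$ and with every $\opsi^n$.
\item[(b)] If all stabilizers are Abelian, then the $\opsi^n$ and $\oaug$ make $K(I\ix)_\Q$ into an augmented $\lambda$-algebra over $\Q$.
\end{enumerate}
\end{thm}

Part (a) is the case $n=-1$, and in part (b) we have $\nu=1$, so that every $n$, including $0$, is allowed. In view of \eqref{eq:comp} and $\opsi^n(1)=1$, the theorem follows from the next proposition with $d=\nu$.

\begin{prop}\label{prop:mult}
For all $n\in\Z$ and $\alpha,\beta\in K(I\ix)$ we have
\[
\delta_n\,\opsi^n(\alpha\star\beta)=\delta_n\,\bigl(\opsi^n\alpha\star\opsi^n\beta\bigr)
\quad\text{in }K(I\ix)[1/n].
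\]
If $\alpha,\beta\in K(I'\ix)$, the factor $\delta_n$ may be omitted.
\end{prop}

\begin{proof}
The fiber of $\mu$ over $(g,x)$ is the set of factorizations $g=g_1g_2$ in $\Gamma_x$. The centralizer of $g$ acts on it by conjugation, and hence through a subgroup of $\Gamma_x/Z(\Gamma_x)$. So Theorem~\ref{thm:ARR} applies to $\mu$. Together with \eqref{eq:bott} and the projection formula, it gives
\[
\delta_n\opsi^n(\alpha\star\beta)
=\delta_n\,\mu_*\Bigl(e_1^*\psi^n\alpha\cdot e_2^*\psi^n\beta\cdot\eu(\R)\cdot
\theta^n\bigl((\R+N_\mu+\mu^*\cs)^*\bigr)\Bigr).
\]
By \eqref{eq:pair} the last factor is $e_1^*\theta^n(\cs^*)\cdot e_2^*\theta^n(\cs^*)$. This proves the first claim.

For the second, restrict $\mu$ to $I'\ix\times_\ix I'\ix$. The action on the fibers is then trivial, so Theorem~\ref{thm:ARR} applies with $1$ in place of $d$.
\end{proof}

\subsection{$\lambda$-ring structures for non-Abelian stabilizers}

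Write $\ell=\ell_1\ell_2$, where $\ell_1$ is the largest divisor of $\ell$ prime to $d$. Choose $k_0\equiv1\pmod{\ell_1}$ with $k_0\equiv0\pmod{\ell_2}$, and put $r=\pi_{k_0}$. By the Schur-Zassenhaus theorem, $A_x$ is a direct factor of $\Gamma_x$, and $g\mapsto g^{k_0}$ is the projection onto it. Thus $r$ is a homomorphism on each stabilizer, and it retracts $I\ix$ onto $I'\ix$.

\begin{df}
For $k\in\Z$ put $\ce_k=\cs-\pi_k^*\cs-N_{\pi_k}$. If $\ce_k$ is the class of a vector bundle, define the $K(\ix)$-linear map
\[
\rho_k\colon K(I\ix)\to K(I\ix),\qquad \rho_k(\alpha)=\pi_{k*}\bigl(\alpha\cdot\eu(\ce_k)\bigr).
\]
The pair $(\R,\cs)$ is \emph{$d$-retractable} if this holds for $k=k_0$. We then put $\rho=\rho_{k_0}$, and for $n\in\Z$ we define
\begin{equation}\label{eq:Psi}
\Psi^n(\alpha)=\delta_n\,\opsi^n(\alpha)+(1-\delta_n)\,\opsi^n(\rho\alpha),
\qquad\alpha\in K(I\ix)_\Q .
\end{equation}
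\end{df}

The map $\rho$ takes values in $K(I'\ix)$ and is the identity on that subring.

\begin{ex}\label{ex:retract}
\begin{enumerate}
\item[(a)] Since $q_1\pi_k=q_1$, we have $\N=N_{\pi_k}+\pi_k^*\N$. So for the virtual pair $\ce_k=0$ and $\rho_k=\pi_{k*}$ for all $k$. \emph{The virtual pair of every $\ix$ is $\nu$-retractable.}
\item[(b)] If the stabilizers are Abelian and $d=1$, then $r$ is the identity. So every strongly Gorenstein pair is $1$-retractable.
\item[(c)] If $d=\ell$, then $r$ is the projection to the untwisted sector. So a pair is $\ell$-retractable exactly when $\cs-\N$ is the class of a vector bundle. This holds for every strongly Gorenstein pair when $q_1$ is \'etale.
\end{enumerate}
\end{ex}

\begin{thm}\label{thm:main}
Let $(\R,\cs)$ be $d$-retractable.
\begin{enumerate}
\item[(a)] Each $\Psi^n$ is a ring endomorphism of $(K(I\ix)_\Q,\star)$, and $\Psi^m\Psi^n=\Psi^{mn}$ for all $m,n\in\Z$.
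\item[(b)] If $n$ is prime to $d$, then $\Psi^n=\opsi^n$. For every $n$, the maps $\Psi^n$ and $\opsi^n$ agree on $K(I'\ix)_\Q$. If all twisted sectors have positive age, then $\Psi^0=\oaug$.
\item[(c)] For every $n$ we have $\oCh\circ\Psi^n=\oCh\circ\opsi^n$.
\end{enumerate}
\end{thm}

\begin{crl}\label{crl:main}
For a $d$-retractable pair, and in particular for the virtual pair of any $\ix$, formula \eqref{eq:lambda} makes $K(I\ix)_\Q$ into an augmented $\lambda$-algebra over $\Q$. It contains $K(\ix)_\Q$ as a $\lambda$-subring, and the inertial dual is an automorphism of it. The inertial Chern character and Chern classes satisfy
\[
\oCh{}^i(\Psi^n\alpha)=n^i\,\oCh{}^i(\alpha),\qquad
\widetilde c^{\,i}(\alpha)=\oCh{}^i\bigl(\gamma^i(\alpha-\Psi^0\alpha)\bigr)
\qquad(n\ge1,\ i\ge0).
\]
\end{crl}

\begin{proof}[Proof of Corollary~\ref{crl:main}]
The first assertions follow from parts (a) and (b) of the theorem, since $\Psi^1=\mathrm{id}$ and $\Psi^{-1}=\opsi^{-1}$. The displayed identities are proved in \cite[Theorems 5.7 and 5.11]{EJK}, for arbitrary $G$, with $\opsi^n$ in place of $\Psi^n$ and with the $\gamma$-operations formed from the $\opsi^n$. Since $\oCh$ is a ring homomorphism, part (c) shows that the terms do not change when we pass to the $\Psi^n$.
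\end{proof}

The proof of the theorem needs two properties of the maps $\rho_k$.

\begin{lm}\label{lm:rho}
Suppose that $\ce_k$ is the class of a vector bundle.
\begin{enumerate}
\item[(a)] On $K(I\ix)_\Q$ we have $\delta_n\opsi^n\rho_k=\delta_n\rho_k\opsi^n$ for all $n\in\Z$. If $k$ is prime to $\nu$, the factor $\delta_n$ may be omitted.
\item[(b)] If $g\mapsto g^k$ is a homomorphism on each $\Gamma_x$, then $\rho_k$ is a ring endomorphism of $(K(I\ix),\star)$.
\end{enumerate}
\end{lm}

\begin{proof}
Write $\pi=\pi_k$ and $\ce=\ce_k$.

(a) Automorphisms act on the fibers of $\pi$ by conjugation, so Theorem~\ref{thm:ARR} applies. It gives
\[
\delta_n\opsi^n(\rho_k\alpha)
=\delta_n\,\pi_*\Bigl(\psi^n\alpha\cdot\eu(\ce)\cdot\theta^n\bigl((\ce+N_\pi+\pi^*\cs)^*\bigr)\Bigr)
=\delta_n\,\rho_k(\opsi^n\alpha).
\]
If $k$ is prime to $\nu$, then each $g\in\Gamma_x$ is a power of $g^k$ times a central element. So the centralizer of $g^k$ fixes $g$, the action on the fibers is trivial, and Theorem~\ref{thm:ARR} applies with $1$ in place of $d$.

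(b) The map $\rho_k$ is the identity on the untwisted sector, so it preserves $1$. Let $\pi'\colon I^2\ix\to I^2\ix$ be the map $(g_1,g_2,x)\mapsto(g_1^k,g_2^k,x)$. By hypothesis $\mu\pi'=\pi\mu$. Call this map $f$.

The map $\pi'$ is the base change of $\pi\times\pi$ along $(e_1,e_2)\colon I^2\ix\to I\ix\times I\ix$. The excess bundle has class $\cf=e_1^*N_\pi+e_2^*N_\pi-N_{\pi'}$. By \eqref{eq:excess} and the projection formula,
\begin{align*}
\rho_k\alpha\star\rho_k\beta&=f_*\bigl(e_1^*\alpha\cdot e_2^*\beta\cdot\eu(e_1^*\ce+e_2^*\ce+\cf+\pi'^*\R)\bigr),\\
\rho_k(\alpha\star\beta)&=f_*\bigl(e_1^*\alpha\cdot e_2^*\beta\cdot\eu(\R+\mu^*\ce)\bigr).
\end{align*}
Now $e_i\pi'=\pi e_i$ and $N_f=N_{\pi'}+\pi'^*N_\mu=N_\mu+\mu^*N_\pi$. It follows from \eqref{eq:pair} that both bundles inside $\eu$ have class $e_1^*\cs+e_2^*\cs-f^*\cs-N_f$. Hence their Euler classes agree.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
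(a) The idempotent $\delta_n$ splits $K(I\ix)_\Q$ into a product of two rings. The component $\delta_n\opsi^n$ of $\Psi^n$ is a ring homomorphism by Proposition~\ref{prop:mult}. The other component is a ring homomorphism because $\rho$ is one, by Lemma~\ref{lm:rho}(b), and because $\opsi^n$ is multiplicative on $K(I'\ix)_\Q$.

The map $\rho$ is $K(\ix)_\Q$-linear and fixes the image of $\opsi^n\rho$. So Lemma~\ref{lm:rho}(a) gives
\[
\rho\Psi^n=\delta_n\rho\opsi^n+(1-\delta_n)\opsi^n\rho=\opsi^n\rho .
\]
Using \eqref{eq:comp} and \eqref{eq:delta}, we obtain
\begin{align*}
\Psi^m\Psi^n&=\delta_m\opsi^m\Psi^n+(1-\delta_m)\opsi^m\rho\Psi^n\\
&=\delta_{mn}\opsi^{mn}+(\delta_m-\delta_{mn})\opsi^{mn}\rho+(1-\delta_m)\opsi^{mn}\rho
=\Psi^{mn}.
\end{align*}

(b) The first two claims are clear from \eqref{eq:Psi}. Suppose that all twisted sectors have positive age. Then the values of $\oaug$ are locally constant multiples of $\co_\ix$. So $\rho\oaug=\oaug$, and Lemma~\ref{lm:rho}(a) gives $\delta_0\oaug\rho=\delta_0\oaug$. Since $\delta_0$ has rank one, taking ranks shows that $\oaug\rho=\oaug$. Hence $\Psi^0=\oaug$.

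(c) The class $\Ch(\delta_n)$ is an idempotent of $A^*(\ix)_\Q$ with degree-zero part $1$, so it equals $1$. Thus $\oCh$ kills all multiples of $1-\delta_n$.
\end{proof}

\section{Integral $\lambda$-operations on virtual K-theory}\label{sec:int}

In this section $\star$ is the virtual product and $d=\nu$. Let $\overline K$ be the image of $K(I\ix)[1/\nu]$ in $K(I\ix)_\Q$. For $n\ge1$ let $n'$ be the largest divisor of $n$ prime to $\nu$, and define
\[
\Phi^n=\pi_{n'*}\circ\Psi^n .
\]
These maps preserve $\overline K$, because $\delta_n\in K(\ix)[1/\nu]$. They restrict to $\psi^n$ on the untwisted sector, and $\Phi^n=\opsi^n$ when $n\equiv1\pmod\ell$.

\begin{thm}\label{thm:integral}
There is a unique $\lambda$-ring structure on $(\overline K,\star)$ whose Adams operations are the $\Phi^n$.
\end{thm}

\begin{rem}
Unlike the $\Psi^n$, the $\Phi^n$ need not satisfy $\oCh{}^i\circ\Phi^n=n^i\oCh{}^i$. No integral structure can do so in general. For $B(\Z/2)$, this identity would force the second Adams operation to induce the identity on the quotient ring $\Z[\Z/2]$, and the identity is not congruent to squaring modulo $2$.
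\end{rem}

We need two lemmas. The counting argument in the first is the one used in the theory of rigid conjugacy classes \cite[Chapter 7]{Se}.

\begin{lm}\label{lm:power}
If $k$ is prime to $\nu$, then $\pi_{k*}$ is a ring endomorphism of $(K(I\ix),\star)$.
\end{lm}

\begin{proof}
Choose $a$ and $b$ with $(a,b)\equiv(k,1)\pmod{\ell_1}$ and $(a,b)\equiv(1,k)\pmod{\ell_2}$. Then $\pi_k=\pi_a\pi_b$, and $b$ is prime to $\ell$. The map $g\mapsto g^a=g\,(g^{k_0})^{k-1}$ is a homomorphism on each $\Gamma_x$, so Lemma~\ref{lm:rho}(b) applies to $\pi_a$. It remains to treat the automorphism $\pi_b$.

Let $F$ be the quotient of the free group on $s,t$ by the intersection of the kernels of all its homomorphisms to the groups $\Gamma_x$. This is a finite group of exponent dividing $\ell$. Let $C_1,C_2,C_3$ be the conjugacy classes of $s,t,st$ in $F$.

For a subgroup $H\subset F$, consider the number of pairs $(u,v)\in H^2$ with $u\in C_1$, $v\in C_2$ and $uv\in C_3$. By Frobenius's character formula for $H$, replacing each $C_i$ by $C_i^b$ replaces this integer by a Galois conjugate, and so does not change it. By induction on $|H|$, the same holds for the number of such pairs which generate $H$. Since $(s,t)$ generates $F$, there is a generating pair $(u,v)$ of $F$ such that $u$, $v$, $uv$ are conjugate to $s^b$, $t^b$, $(st)^b$. The subgroup defining $F$ is fully invariant. So $(s,t)\mapsto(u,v)$ defines a surjective endomorphism of $F$, which must be an automorphism.

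Regarding $u$ and $v$ as words, we obtain an automorphism
\[
A(g_1,g_2,x)=\bigl(u(g_1,g_2),v(g_1,g_2),x\bigr)
\]
of $I^2\ix$ over $\ix$. The conjugating words give $2$-isomorphisms $e_iA\cong\pi_be_i$ and $\mu A\cong\pi_b\mu$. As $A$ and $\pi_b$ are automorphisms over $\ix$, they preserve $N_{q_2}$ and $\N$. Thus $A_*e_i^*=e_i^*\pi_{b*}$, and $A_*\R=\R$ by \eqref{eq:virt}. Therefore
\[
\pi_{b*}(\alpha\star\beta)=\mu_*A_*\bigl(e_1^*\alpha\cdot e_2^*\beta\cdot\eu(\R)\bigr)
=\pi_{b*}\alpha\star\pi_{b*}\beta.\qedhere
\]
\end{proof}

\begin{lm}\label{lm:frob}
If $p$ is a prime not dividing $\nu$, then $\alpha^{\star p}\equiv\pi_{p*}\opsi^p(\alpha)\pmod{p\overline K}$ for all $\alpha\in\overline K$.
\end{lm}

\begin{proof}
Both sides are additive modulo $p$, so we may assume that $\alpha=[F]$ for a vector bundle $F$. Let $m_k\colon I^k\ix\to I\ix$ be the product map. Let $\R_k$ be the cokernel of the natural inclusion of bundles $N_{q_k}\subset\bigoplus_ie_i^*\N$. Then
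\begin{equation}\label{eq:kfold}
\alpha^{\star k}=m_{k*}\bigl(e_1^*\alpha\cdots e_k^*\alpha\cdot\eu(\R_k)\bigr).
\end{equation}
This follows by induction from \eqref{eq:excess}. Indeed, $m'=(m_k,e_{k+1})\colon I^{k+1}\ix\to I^2\ix$ is the base change of $m_k$ along $e_1$, and on $I^{k+1}\ix$ we have $\R_k+(N_{m_k}-N_{m'})+m'^*\R=\R_{k+1}$.

Take $k=p$ and write $I^p\ix=I\ix\sqcup\iw$, where $I\ix$ is embedded diagonally. The diagonal contributes $\pi_{p*}(\alpha^p\eu(\N)^{p-1})$ to \eqref{eq:kfold}. Modulo $p$ we have $\alpha^p\equiv\psi^p\alpha$ and $\eu(\N)^{p-1}\equiv\theta^p(\N^*)$, since these are congruences between symmetric polynomials. So this contribution is congruent to $\pi_{p*}\opsi^p(\alpha)$. It remains to prove that
\[
m_{p*}[E|_\iw]\in p\overline K\quad\text{for}\quad
E=e_1^*F\otimes\dots\otimes e_p^*F\otimes\Lambda^i\R_p^* .
\]

The rotation $\sigma(g_1,\dots,g_p,x)=(g_2,\dots,g_p,g_1,x)$ acts on $I^p_GX$ and on $E$. It commutes with $G$ and satisfies $\sigma^p=1$, but it does not preserve $m_p$. We correct it as follows. For $w=(g_1,\dots,g_p,x)$, or for a vector $w$ in the fiber of $E$ over this point, put
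\[
\tau(w)=g_1\cdot\sigma(w).
\]
Then $\tau$ commutes with $G$, we have $m_p\tau=m_p$, and $\tau^p(w)=(g_1\cdots g_p)\cdot w$.

Let $\kappa=\tau^\nu$. Since $(g_1\cdots g_p)^\nu$ is central in $\Gamma_x$, the map $\kappa^p$ is the identity on $I^p_GX$. So $\kappa$ defines an action of $C=\Z/p$ on $\iw$ over $I\ix$. On $E$, the map $\kappa^p$ is an automorphism of finite order commuting with $G$ and with $\kappa$. Rescaling $\kappa$ by a suitable root of unity on each eigenbundle of $\kappa^p$ makes $E$ equivariant for $C$.

We claim that if $p\nmid j$, then $\kappa^j$ carries no nondiagonal point $w$ into its own $G$-orbit. Otherwise $\sigma^{j\nu}(w)=c\cdot w$ for some $c\in\Gamma_x$. Then $c^p$ fixes $w$, and so does the central element $c^\nu$. Hence $c$ fixes $w$, so $\sigma^{j\nu}(w)=w$, and $w$ is diagonal.

Consequently $\iw\to\overline\iw=\iw/C$ is a $C$-torsor, and all stabilizers of $\overline\iw$ act trivially on the line bundle $L$ associated to a nontrivial character of $C$. By Lemma~\ref{lm:line}, $L$ acts as the identity on $G_0(\overline\iw)_\Q$. The bundle $E|_\iw$ descends to a bundle $\overline E$, and $m_p$ descends to a finite map $\overline m$. In $K(I\ix)_\Q$ we conclude that
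\[
m_{p*}[E|_\iw]=\overline m_*\bigl([\overline E](1+L+\dots+L^{p-1})\bigr)=p\,\overline m_*[\overline E].\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:integral}]
Each $\Phi^n$ is a ring endomorphism by Theorem~\ref{thm:main} and Lemma~\ref{lm:power}. For $k$ prime to $\nu$, the map $\pi_{k*}$ is $K(\ix)$-linear, commutes with $\rho=\pi_{k_0*}$, and commutes with each $\opsi^n$ by Lemma~\ref{lm:rho}(a). It therefore commutes with each $\Psi^n$. Hence $\Phi^m\Phi^n=\Phi^{mn}$, and $\Phi^1$ is the identity.

For every prime $p$ we have $\Phi^p(\alpha)\equiv\alpha^{\star p}\pmod{p\overline K}$. This is vacuous if $p\mid\nu$, and it is Lemma~\ref{lm:frob} otherwise. By Wilkerson's theorem \cite{Wi}, a torsion-free $\psi$-ring satisfying these congruences comes from a unique $\lambda$-ring.
\end{proof}

\section{Examples}\label{sec:ex}

\subsection{Classifying stacks of finite groups}
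For $\ix=B\Gamma$ the orbifold and virtual pairs both have $\R=\cs=0$, and $\nu=[\Gamma:Z(\Gamma)]$. We use this pair throughout the subsection.

\begin{prop}\label{prop:BG}
The map $\opsi^n$ is multiplicative on $K(IB\Gamma)_\Q$ if and only if $n$ is prime to $\nu$.
\end{prop}

\begin{proof}
One direction is Theorem~\ref{thm:prime}. For the other, let $\alpha=[\co_{IB\Gamma}]$, so that $\opsi^n\alpha=\alpha$. The untwisted part of $\alpha\star\alpha$ is the conjugation representation of $\Gamma$, with character $h\mapsto|Z_\Gamma(h)|$. If $\opsi^n$ is multiplicative, then $|Z_\Gamma(h^n)|=|Z_\Gamma(h)|$ for all $h$. If a prime $p$ divides both $n$ and $\nu$, this fails for any $h$ whose image in $\Gamma/Z(\Gamma)$ has order $p$.
\end{proof}

\begin{ex}
Let $\Gamma=S_3$. View a class $\alpha$ as the function on commuting pairs for which $\alpha(g,h)$ is the trace of $h$ on the fiber over $g$. If the order of $h$ is prime to $n$, then $(\Psi^n\alpha)(g,h)=\alpha(g,h^n)$. Otherwise $(\Psi^n\alpha)(g,h)=0$ for $g\ne1$, and
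\[
(\Psi^n\alpha)(1,h)=\sum_{g\in Z_\Gamma(h^n)}\alpha(g,h^n).
\]
These operations repair \cite[Example 5.22]{EJK}.
\end{ex}

\begin{prop}\label{prop:S7}
The ring $(K(IBS_7),\star)$ has no $\lambda$-ring structure.
\end{prop}

\begin{proof}
Let $\Gamma=S_7$, and let $\alpha$ be the structure sheaf of the sector of the $21$ transpositions. In the basis of irreducible bundles, multiplication by $\alpha$ is a nonnegative matrix. The total dimensions form a positive eigenvector with eigenvalue $21$. So every ring homomorphism to $\CC$ sends $\alpha$ to a number of modulus at most $21$.

Taking ranks of fibers gives a ring homomorphism $\rk\colon K(IB\Gamma)\to Z(\Z[\Gamma])$. Suppose that $\Phi$ is the fifth Adams operation of a $\lambda$-ring structure, and write $y=\rk\Phi(\alpha)=\sum y_gg$. Then $y$ acts on each irreducible representation $\chi$ by a scalar $y_\chi$ with $|y_\chi|\le21$. Hence
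\[
\sum_gy_g^2=\frac1{|\Gamma|}\sum_\chi\chi(1)^2|y_\chi|^2\le441 .
\]
On the other hand $y\equiv(\rk\alpha)^5\pmod5$. A $6$-cycle has $6^4$ factorizations into five transpositions \cite{De}. So $y_g\ne0$ for each of the $840$ six-cycles $g$, a contradiction.
\end{proof}

\subsection{A gerbe with Abelian stabilizers}
Let $S_3$ act on an elliptic curve $Y$ through its sign, by translation by a point of order two. The stack $\ix=[Y/S_3]$ has stabilizers $\Z/3$, so $\nu=1$. Take $\R=\cs=0$ and $\alpha=[\co_{I\ix}]$. The untwisted part of $\alpha\star\alpha$ is $2+L$, where $L$ is the nontrivial line bundle of order two defined by the sign character. Therefore the untwisted part of $\opsi^2(\alpha\star\alpha)-\opsi^2\alpha\star\opsi^2\alpha$ is $1-L$, which is nonzero because its determinant is nontrivial.

So $n$ must in general be inverted in Theorem~\ref{thm:prime}. Since \cite[Theorem 5.15]{EJK} holds integrally, this also shows that $\ix$ is not a quotient by a diagonalizable group.

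\subsection{A strongly Gorenstein orbifold with no $\lambda$-ring structure}
From now on $\star$ is the orbifold product.

\begin{thm}\label{thm:counter}
There is a smooth projective variety $X$ with a faithful action of a group $\Gamma$ of order $32$ such that $\ix=[X/\Gamma]$ is strongly Gorenstein, and no $\CC$-algebra endomorphism of $(K(I\ix)_\CC,\star)$ restricts to $\psi^2$ on $K(\ix)$. In particular, the $\lambda$-ring structure of $K(\ix)_\Q$ does not extend to $K(I\ix)_\Q$.
\end{thm}

\begin{proof}
\emph{Step 1: the orbifold.} Let $S=\PP^1\times\PP^1$, with the involution $\iota(s_1,s_2)=(-s_1,-s_2)$ and its fixed point $o=(0,0)$. Let $B$ be an Abelian fourfold. On $P=S\times B\times B$ define
\[
a(s,b,b')=(\iota s,b',b),\qquad k(s,b,b')=(s,-b,b'),\qquad z(s,b,b')=(s,-b,-b').
\]
Then $\langle a,k\rangle$ is dihedral of order $8$ with center $\langle z\rangle$, and $kak=az$. Let $X=P\times P$, and let $\Gamma$ be generated by
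\[
a_1=(a,1),\qquad a_2=(1,a),\qquad h=(k,k).
\]
It has order $32$. Put $z_1=(z,1)$, $z_2=(1,z)$, $a_3=a_1a_2$ and $z_3=z_1z_2$. The $z_j$ are central, and the conjugacy class of $a_j$ is $\{a_j,a_jz_j\}$. The centralizer of $h$ is $H=\langle h,z_1,z_2\rangle\cong(\Z/2)^3$.

Write $X=(S\times S)\times Y$ with $Y=B^4$. The bundle $T_Y$ is associated to four copies of a representation of $\Gamma$, and $\Gamma$ has exponent $4$. So $T_Y$ contributes a vector bundle to $\cs$. On a factor $S$, an element of $\Gamma$ acts trivially or by $\iota$. At each fixed point of $\iota$ the tangent space is twice the sign character, so it contributes a line bundle to $\cs$. Hence $\ix$ is strongly Gorenstein.

\smallskip
\emph{Step 2: relations in $K(I\ix)$.} Let $\Delta^\pm=\{(b,\pm b)\}\subset B\times B$, and let $\Sigma$ be the finite set $\Delta^+\cap\Delta^-$. Write $[V]_g$ for the structure sheaf of a subvariety $V\subset X^g$, placed in the sector of $g$. The following sheaves are naturally $\Gamma$-equivariant, with $h$ exchanging the two terms of each sum:
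\begin{align*}
u_1&=[o\times\Delta^+\times P]_{a_1}+[o\times\Delta^-\times P]_{a_1z_1},\\
w_1&=[S\times\Delta^+\times P]_1+[S\times\Delta^-\times P]_1,\\
v_1&=[S\times\Sigma\times P]_{z_1},\\
u_3&=[(o\times\Delta^+)^2]_{a_3}+[(o\times\Delta^-)^2]_{a_3z_3},\\
w_3&=[(S\times\Delta^+)^2]_1+[(S\times\Delta^-)^2]_1,\\
v_3&=[(S\times\Sigma)^2]_{z_3}.
\end{align*}
Define $u_2,w_2,v_2$ like $u_1,w_1,v_1$, with the two factors of $X$ exchanged. Let $t_1,\dots,t_4\in K(\ix)$ be the structure sheaves of the divisors on which the four coordinates of $S\times S$ vanish. Put $T_1=t_1t_2$, $T_2=t_3t_4$ and $T_3=T_1T_2$. Let $\chi$ be the character of $\Gamma$ with $\chi(a_1)=\chi(a_2)=1$ and $\chi(h)=-1$. We claim that
\begin{equation}\label{eq:rel}
u_j\star u_j=T_j\bigl(w_j+(1+\chi)v_j\bigr)\quad(j=1,2,3),\qquad v_1\star v_2=v_3 .
\end{equation}

The elements $a_1$ and $a_1z_1$ have age $3$ and fixed loci of codimension $6$, while $z_1$ has age $4$. By \eqref{eq:pair}, the rank of $\R$ is $3+3-0-6=0$ on the pairs $(a_1,a_1)$ and $(a_1z_1,a_1z_1)$. These pairs contribute $T_1w_1$ to $u_1\star u_1$. Each of the two mixed pairs has product $z_1$ and is supported on $o\times\Sigma\times P$, which has codimension $2$ in $X^{z_1}$. There the rank of $\R$ is $3+3-4-2=0$. The group $\Gamma$ permutes the two mixed pairs through $\chi$, so they contribute $(1+\chi)T_1v_1$. The case $j=2$ is symmetric, and for $j=3$ all ages and codimensions are doubled. Finally, $\R$ has rank $4+4-8-0=0$ on the pair $(z_1,z_2)$. This proves \eqref{eq:rel}.

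If $t_i$ is a factor of $T_j$, then the support of $u_j$ lies in the $i$th divisor, whose normal bundle is given by a character $\chi_i$ of order two. Hence
\begin{equation}\label{eq:ann}
t_iu_j=(1-\chi_i)u_j .
\end{equation}

\smallskip
\emph{Step 3: restriction to $H$.} Let $\varepsilon\in R(H)_\CC$ be the idempotent whose character is the indicator function of $h$. Put $Q=\varepsilon\,K(I[X/H])_\CC$, with the orbifold product. Define $\res\colon K(I\ix)_\CC\to Q$ by restricting the action to $H$, discarding the sectors of elements outside $H$, and multiplying by $\varepsilon$.

This is a ring homomorphism. Indeed, $\res(\alpha\star\beta)-\res\alpha\star\res\beta$ comes from the pairs $(g_1,g_2)$ with $g_1g_2\in H$ and $g_1\notin H$. Conjugation by $h$ fixes no such pair. So their contribution is a sum of classes induced from subgroups of $H$ not containing $h$, and $\varepsilon$ kills these by the projection formula.

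Since $H$ acts trivially on $S\times S$, the projective bundle theorem gives
\[
Q=Q_0[t_1,\dots,t_4]/(t_1^2,\dots,t_4^2),\qquad Q_0=\varepsilon\,K(I[Y/H])_\CC .
\]

\smallskip
\emph{Step 4: the contradiction.} Suppose that $\psi^2$ extends to a $\CC$-algebra endomorphism, and let $\phi$ be its composite with $\res$. Then $\phi(\chi)=\phi(\chi_i)=1$ and $\phi(t_i)=2t_i$. By \eqref{eq:ann}, each $\phi(u_j)$ is killed by some $t_i$. So it lies in $t_iQ$ and has square zero. By \eqref{eq:rel} we get $T_j\,\phi(w_j+2v_j)=0$, and hence $\phi(w_j+2v_j)\in(t_1,\dots,t_4)$.

Let $\bar\phi\colon K(I\ix)_\CC\to Q_0$ be the reduction of $\phi$ modulo this ideal. Then $\bar\phi(w_j)=-2\bar\phi(v_j)$ for $j=1,2,3$. Since $v_1\star v_2=v_3$, it follows that
\[
\bar\phi(w)=0,\qquad\text{where } w=w_1w_2+2w_3 .
\]
But $w$ lies in the untwisted sector and is pulled back from $Y$. So this equation says that $\varepsilon\,\psi^2(w)=0$ in $K([Y/H])_\CC$.

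Restrict to $Y_0=(0\times B)^2$, on which $h$ acts trivially, and take the trace of $h$. This sends $\varepsilon$ to $1$. Since $h^2=1$, it sends $\psi^2(w)$ to the nonequivariant class $\psi^2(w|_{Y_0})\in K(Y_0)_\CC$. Each of $\Delta^\pm$ meets $0\times B$ transversally at the origin and nowhere else, so $w|_{Y_0}=8[\co_0]$. Then $\psi^2(w|_{Y_0})=8\cdot2^8[\co_0]$ has nonzero Euler characteristic, a contradiction.
\end{proof}

\subsection{A Gorenstein quotient by an involution}
Let $F=\PP^2\times\PP^1$, and let $L_1,L_2$ be the pullbacks of $\co(1)$ from the two factors. Let $X=\PP(\co\oplus L_1)\times_F\PP(\co\oplus L_2)$, and let $h$ be the involution acting by $-1$ on both $L_i$. Every component of $X^h$ has codimension two, so $\ix=[X/\langle h\rangle]$ is Gorenstein.

\begin{prop}\label{prop:Gor}
No $\CC$-algebra endomorphism of $(K(I\ix)_\CC,\star)$ restricts to $\psi^2$ on $K(\ix)$.
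\end{prop}

\begin{proof}
Let $i\colon X^h\to X$ be the inclusion. Here $\R=0$, so in terms of untwisted and twisted components
\[
(\alpha_1,\alpha_h)\star(\beta_1,\beta_h)
=\bigl(\alpha_1\beta_1+i_*(\alpha_h\beta_h),\ i^*\alpha_1\cdot\beta_h+\alpha_h\cdot i^*\beta_1\bigr).
\]
Identify $F$ with the component of $X^h$ whose normal bundle is $N=L_1\oplus L_2$. Write $A^*(F)_\CC=\CC[\xi,\eta]/(\xi^3,\eta^2)$, where $\xi=c_1(L_1)$ and $\eta=c_1(L_2)$. For an equivariant bundle $E$ with eigenbundles $E^\pm$ along $F$, put $\tr E=\Ch(E^+)-\Ch(E^-)$.

The unit $\tr\eu(N)=(1+e^{-\xi})(1+e^{-\eta})$ has a square root $s$. By the self-intersection formula, $(\alpha_1,\alpha_h)\mapsto\tr\alpha_1+s\tr\alpha_h$ is a ring homomorphism to $A^*(F)_\CC$.

The untwisted class $i_*[\co_F]$ is the square of $(0,[\co_F])$. If $\psi^2$ extended to a ring endomorphism, then
\[
\tr\psi^2(i_*[\co_F])=(1-e^{-2\xi})(1-e^{-2\eta})=4\xi\eta-4\xi^2\eta
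\]
would be a square in $A^*(F)_\CC$. A square root would have no constant term, and its linear term $b\xi+c\eta$ would satisfy $b^2=0$ and $2bc=4$. This is impossible.
\end{proof}

\end{document}
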